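\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Periodic points near a symplectically degenerate maximum\\
in reversible twist maps of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local Conley conjecture states that a symplectically degenerate maximum is accumulated by periodic points. We prove it for all real-analytic reversible convex twist maps, in every dimension and for arbitrary degeneracy. The proof also covers smooth maps of this class with a degeneracy of finite order. It is based on a logarithmic analogue of the Euler vector field, which we construct for an arbitrary polynomial. We also prove the conjecture, without reversibility or twist, when the generating function has a definite quasi-homogeneous leading part. The conjecture for general smooth maps remains open.
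\end{abstract}

\section{Introduction}

By the Birkhoff--Lewis theorem \cite{BL}, an elliptic fixed point of a symplectic map is accumulated by periodic points if its normal form is non-degenerate. When all multipliers equal one, no such normal form is available. Nevertheless some of these fixed points force the existence of periodic orbits for topological reasons.

Let us recall the setting. Let $\varphi:(q,p)\mapsto(Q,P)$ be a germ of a smooth symplectic map of $(\R^{2n},0)$ with a unipotent linear part. In suitable linear symplectic coordinates it is described by a generating function $S(q,P)$:
\begin{equation}\label{Eq:S}
Q-q=\partial_PS(q,P),\qquad P-p=-\partial_qS(q,P),\qquad S(0)=0 .
\end{equation}
The origin is called a {\em symplectically degenerate maximum\/} if it is an isolated critical point and a strict local minimum of $S$. The word ``maximum'' refers to the action, which equals $-S$ on fixed points. The case of a maximum of $S$ is reduced to this one by inverting the map.

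Such points are the main difficulty in the proofs of the Conley conjecture by Hingston \cite{Hin} and Ginzburg \cite{Gin}, and in its Lagrangian versions \cite{Long,Maz}. On a closed manifold their presence implies the existence of infinitely many periodic orbits (see \cite{BSWX} for a recent general statement). These theorems control the action of the orbits but not their position. The {\em local Conley conjecture}, due to G\"urel (see \cite{GG}), states that every neighbourhood of a symplectically degenerate maximum contains periodic orbits of arbitrarily large minimal period.

For $n=1$ the conjecture was proved by Yan \cite{Yan}, using the topology of the plane. In higher dimensions small subharmonics are known to exist under superquadraticity conditions, such as $q\cdot\nabla V\ge\mu V$ with $\mu>2$ for a potential $V$ (see \cite{Rab80,FS} for results of this type). A degenerate minimum need not satisfy such a condition, even if $V$ is a polynomial. For example, for
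\[
V=(q_2-q_1^2)^4+q_1^{100}
\]
the function $q\cdot\nabla V$ is negative on the curve $q_2=q_1^2+q_1^3$ for small $q_1>0$.

In this paper we prove the conjecture for all real-analytic reversible convex twist maps. No assumption is made on the type of the degeneracy. The class includes multidimensional standard maps and period maps of time-reversible Newtonian systems. We also treat general symplectic maps with a definite quasi-homogeneous leading part. We do not settle the conjecture in full: flat degeneracies, and analytic maps outside these two classes, are not covered.

The main step is to replace the radial field $q$ in the virial identity by a vector field adapted to $V$. The use of such fields goes back to Palamodov's work on the converse of the Lagrange--Dirichlet theorem \cite{Pal}, where the derivative of the field is bounded from below. Yuan \cite{Yuan} showed that a $C^1$ field with the properties asserted there need not exist. We need an upper bound with a sharp constant, and we obtain it for a field which is only log-Lipschitz.

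The results are stated in Section~\ref{Se:results}. The periodic points are found in Section~\ref{Se:periodic}, and the vector field is constructed in Section~\ref{Se:euler}.

\section{Accumulation of periodic points\label{Se:results}}

A germ $\varphi:(x,p)\mapsto(y,p')$ is a {\em reversible convex twist map\/} if it is defined by
\begin{equation}\label{Eq:L}
p=-\partial_xL(x,y),\qquad p'=\partial_yL(x,y),
\end{equation}
where $L$ is smooth, $L(x,y)=L(y,x)$, $L(0,0)=0$, $dL(0,0)=0$, and the matrix $-\partial_x\partial_yL(0,0)$ is positive definite. After a linear change of variables this matrix is the identity. We call
\[
V(q)=-L(q,q)
\]
the potential of the map. The linear part of $\varphi$ is unipotent if and only if $V''(0)=0$. In this case $S=P\cdot(y-q)-L(q,y)$ is convex in $P$ and $\min_PS(q,P)=V(q)$. So the origin is a symplectically degenerate maximum if and only if $V''(0)=0$ and $V$ has an isolated critical point which is a strict minimum.

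\begin{theorem}\label{Thm:twist}
Let $\varphi$ be a $C^\infty$ reversible convex twist map. Suppose that $V''(0)=0$ and that $V(q)\ge c|q|^b$ near the origin for some $c>0$ and $b\in\mathbb N$. Then for every sufficiently large $k$ the map has a $k$-periodic orbit which is not a fixed point, and on this orbit
\[
\tfrac12|p|^2+V(q)=o(k^{-2}),\qquad k\to\infty .
\]
In particular, the local Conley conjecture holds for all real-analytic reversible convex twist maps.
\end{theorem}

The last statement follows from the first one. Indeed, an analytic function with a strict minimum satisfies $V\ge c|q|^b$ by the \L ojasiewicz inequality, and for a prime $k$ the minimal period of the orbit equals $k$.

The theorem applies to the recurrence
\[
q_{j+1}-2q_j+q_{j-1}=-\nabla V(q_j).
\]
It also applies to period maps of equations $\ddot q=-\nabla U(t,q)$, where $U=O(|q|^3)$ is periodic and even in $t$. In that case $L$ is the action of the small solution which joins $x$ to $y$.

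The next theorem needs neither reversibility nor twist. We assign positive weights $\alpha_i$ and $\beta_i$ to the variables $q_i$ and $P_i$.

\begin{theorem}\label{Thm:qh}
Let $\varphi$ be defined by (\ref{Eq:S}) with a $C^\infty$ function $S$. Suppose that the Taylor series of $S$ is the sum of a polynomial $S_0$ of weight one and of terms of higher weight. If $S_0>0$ outside the origin and $\gamma=\max_i(\alpha_i+\beta_i)<1$, then for every sufficiently large $k$ the map has a $k$-periodic orbit which is not a fixed point, and on this orbit $S=O(k^{-1/(1-\gamma)})$.
\end{theorem}

We note that the sums $\alpha_i+\beta_i$ may be different, so the degrees of freedom may evolve on different time scales.

\medskip

The proof of Theorem~\ref{Thm:twist} uses the following statement.

\begin{theorem}\label{Thm:euler}
Let $V$ be a polynomial on $\R^n$ with $V(0)=0$ and $\nabla V(0)=0$. There are a compact subanalytic set $Z\ni0$ of dimension less than $n$ and a continuous vector field $W$, defined near the origin, with the following properties. The field is smooth outside $Z$, $W(0)=0$, and
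\begin{equation}\label{Eq:euler}
W\cdot\nabla V=V\log\frac1{|V|}+O(|V|).
\end{equation}
Moreover, with $d=\operatorname{dist}(q,Z)$, as $q\to0$ outside $Z$,
\begin{equation}\label{Eq:DW}
\|DW\|=O\Bigl(\log\frac1d\Bigr),\qquad
\langle DW\,u,u\rangle\le(1+o(1))\,|u|^2\log\frac1d\quad\mbox{for all }u\in\R^n.
\end{equation}
\end{theorem}

If $V$ is a monomial, one can take $W_i=q_i\log(1/|q_i|)$. The constant $1$ in the second estimate of (\ref{Eq:DW}) is essential for our argument.

\section{Construction of $k$-periodic points\label{Se:periodic}}

\subsection{A minimax lemma}

We use the finite-dimensional case of the linking theorem \cite[Theorem 5.3]{Rab86}.

\begin{lemma}\label{Le:link}
Let $X=X^-\oplus X^+$ be finite-dimensional, $e\in X\setminus X^-$, and $\Pi=X^-+\R_+e$. Let $\mathcal A\in C^1(X)$ satisfy the Palais--Smale condition at positive levels. Suppose that $\mathcal A\le0$ on $X^-$ and on $\Pi$ outside a ball $B$, and that $\mathcal A>0$ on all small spheres in $X^+$. Let
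\[
a=\inf_\psi\,\max_{\Pi\cap B}\mathcal A\circ\psi ,
\]
where $\psi:\Pi\cap B\to X$ runs over continuous maps equal to the identity on the relative boundary. Then $a$ is a critical value and $0<a\le\sup_\Pi\mathcal A$.
\end{lemma}

\subsection{Reversible twist maps}

Here we derive Theorem~\ref{Thm:twist} from Theorem~\ref{Thm:euler}. The function $T(x,y)=L(x,y)+\frac12(V(x)+V(y))$ is symmetric and vanishes on the diagonal. Consequently
\begin{equation}\label{Eq:T}
T(x,y)=\tfrac12\langle \mathsf Q(x,y)(y-x),y-x\rangle ,
\end{equation}
where $\mathsf Q$ is a smooth symmetric matrix and $\mathsf Q(0,0)=I$.

On the ball of radius $2|q|$ we have $\|V''\|\le C|q|$. Taylor's formula and the inequality $V\bigl(q-\nabla V(q)/(C|q|)\bigr)\ge0$ give
\begin{equation}\label{Eq:glaeser}
|\nabla V(q)|^2\le2C|q|\,V(q).
\end{equation}
We apply Theorem~\ref{Thm:euler} to the Taylor polynomial of $V$ of degree $b+1$. Since $V\ge c|q|^b$, equation (\ref{Eq:euler}) then holds for $V$ itself. In particular, $|\nabla V|\ge V\ge c|q|^b$ near the origin.

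For a small $E>0$ let $\Omega$ be the part of the set $\{V<2E\}$ which lies near the origin. It is contained in the ball of radius $r=(2E/c)^{1/b}$.

\begin{lemma}\label{Le:virial}
There is $\theta<\frac12$ such that for all small $E$ there is a smooth vector field $w$ on the ball $|q|\le r$ with
\[
|w|=o(1),\qquad \|Dw\|\le C,\qquad \langle Dw\,u,u\rangle\le\theta|u|^2,
\]
and $w\cdot\nabla V\ge V-o(E)$ on $\Omega$. The estimates are uniform as $E\to0$.
\end{lemma}

\begin{proof}
The $th$-neighbourhood of $Z$ meets any ball of radius $h$ in a set of volume at most $Cth^n$, for $0<t\le1$ (see \cite{YC}). So the mean of $\log^+(h/d)$ over such a ball is bounded.

Almost every line parallel to a coordinate axis meets $Z$ in a finite set. As $W$ is continuous and $DW$ is integrable, $DW$ is the distributional derivative of $W$. Let $\chi_h\ge0$ be a standard mollifier of radius $h$, and let
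\[
\ell=\log\frac1E,\qquad h=E^{\frac12-\frac1{4b}},\qquad w=\frac1\ell\,W*\chi_h .
\]
Then (\ref{Eq:DW}) gives the bounds on $Dw$ with $\theta=\frac12-\frac1{8b}$.

It also gives $|\partial_\sigma(W*\chi_\sigma)|\le C\log(1/\sigma)$. Integrating from $0$ to $h$ we get $|w-W/\ell|\le Ch$, so $|w|=o(1)$. On $\Omega$ we have $W\cdot\nabla V/\ell\ge V-o(E)$ by (\ref{Eq:euler}), and $h|\nabla V|=O(E^{1+\frac1{4b}})$ by (\ref{Eq:glaeser}).
\end{proof}

Let $\mathcal E(q,p)=\frac12|p|^2+V(q)$. The next lemma uses the formal interpolation of a map by a flow, which goes back to Takens \cite{Tak}.

\begin{lemma}\label{Le:integral}
There is a polynomial $K$ such that $K=(1+o(1))\mathcal E$ and $K\circ\varphi-K=O(\mathcal E^2)$ near the origin.
\end{lemma}

\begin{proof}
Let $z=(q,p)$ and $\Delta g=g\circ\varphi-g$. The matrix $A=D\varphi(0)$ is unipotent, so $\Delta$ is nilpotent on every space of jets. Therefore
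\[
\hat X=\sum_{j\ge1}\frac{(-1)^{j-1}}j\,\Delta^j\mathrm{id}
\]
is a formal vector field whose time-one map is the Taylor series of $\varphi$. Each jet of its flow is polynomial in time and is symplectic at integer times. So $\hat X$ is Hamiltonian, and its Hamiltonian $\hat K$, with $\hat K(0)=0$, is formally invariant under $\varphi$.

Let $K$ be the Taylor polynomial of $\hat K$ of degree $2b+2$. Since $|z|^b=O(\mathcal E)$, we get $K\circ\varphi-K=O(\mathcal E^2)$. The Hamiltonian field $X_K$ differs from a finite partial sum of the series by $O(|z|^{2b})=o(|\nabla\mathcal E|)$.

Equations (\ref{Eq:L}) and (\ref{Eq:T}) imply
\[
\Delta\,\mathrm{id}=\bigl(p-\tfrac12\nabla V,\,-\nabla V\bigr)+o(|\nabla\mathcal E|).
\]
By the mean value theorem, $\Delta^{j+1}\mathrm{id}=\bigl((A-I)^j+o(1)\bigr)\Delta\,\mathrm{id}$. As $(A-I)(q,p)=(p,0)$, we obtain $X_K=(p,-\nabla V)+o(|\nabla\mathcal E|)$. In other words, $\nabla K=\nabla\mathcal E+o(|\nabla\mathcal E|)$. Integration along the gradient line of $\mathcal E$ which joins $z$ to the origin gives $K=(1+o(1))\mathcal E$.
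\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:twist}]
Let $E=k^{-2}$. Take a smooth convex function $G$ on $[0,2E)$ such that $G(t)=t$ for $t\le E$ and $G(t)\to\infty$ as $t\to2E$. Then $tG'(t)\ge G(t)\ge t$. On $k$-periodic sequences in $\Omega$ we define
\[
\mathcal A=\mathcal T-\mathcal U,\qquad
\mathcal T=\sum_{j\bmod k}T(x_j,x_{j+1}),\qquad
\mathcal U=\sum_{j\bmod k}G(V(x_j)).
\]
This function tends to $-\infty$ at the boundary of $\Omega^k$. After a smooth truncation at a negative level, it extends by a negative constant to $\R^{nk}$, and its positive superlevel sets are compact.

Let $X^-$ consist of the constant sequences and $X^+$ of the sequences with zero mean. Let $e_j=\cos(2\pi j/k)\,v$, where $v$ is a unit vector. The assumptions of Lemma~\ref{Le:link} hold because $V\ge0$ and $V=o(|q|^2)$. If $x_j=u+\sigma e_j\in\Omega$ for all $j$, then $\sigma\le2r$ and
\[
\mathcal T\le\sum|x_{j+1}-x_j|^2\le16\pi^2r^2/k=o(kE).
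\]
So there is a critical point with $0<\mathcal A=o(kE)$. It is not constant, since $\mathcal A\le0$ on $X^-$.

At this point the derivative of $\mathcal A$ in the direction $(w(x_j))_j$ vanishes. By (\ref{Eq:T}) and Lemma~\ref{Le:virial}, the derivative of $\mathcal T$ is at most $(2\theta+o(1))\mathcal T$. Considering the cases $V\le E$ and $V\ge E$ separately, we see that
\[
G'(V)\,w\cdot\nabla V\ge(1-o(1))G(V)-o(E).
\]
Therefore
\[
(2\theta+o(1))\,\mathcal T\ge(1-o(1))\,\mathcal U-o(kE).
\]
Since $2\theta<1$ and $\mathcal T-\mathcal U=o(kE)$, both $\mathcal T$ and $\mathcal U$ are $o(kE)$.

Consequently $V(x_j)+|x_{j+1}-x_j|^2=o(E)$ for some $j$, say for $j=0$. Let $z_j=(x_j,-\partial_xL(x_j,x_{j+1}))$. Then $\mathcal E(z_0)=o(E)$ by (\ref{Eq:glaeser}). Lemma~\ref{Le:integral} and the equality $kE^2=E^{3/2}$ show that $\mathcal E(\varphi^i(z_0))=o(E)$ for $0\le i\le k$.

Suppose that $z_i=\varphi^i(z_0)$ for some $i<k$. Then $x_{i+1}$ is the first component of $\varphi^{i+1}(z_0)$, so $V(x_{i+1})<E$. At such a point $G(V)=V$, and the equation $\partial\mathcal A/\partial x_{i+1}=0$ means that $z_{i+1}=\varphi(z_i)$. By induction $(z_i)$ is the required periodic orbit.
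\end{proof}

\subsection{Maps with a quasi-homogeneous leading part}

The truncation used below follows Hofer and Zehnder \cite[Chapter 3]{HZ}. We vary the level of the truncation in order to find an orbit which is not affected by it.

\medskip

\begin{proof}[Proof of Theorem~\ref{Thm:qh}]
Fix $R$ such that the open ball of radius $R$ contains $\{S_0\le3\}$. Let $C_0=\frac{3\pi}2(R^2+1)$ and fix $\tau>C_0/(2^{1-\gamma}-1)$. Define $E$ by $kE^{1-\gamma}=\tau$ and substitute $q_i=E^{\alpha_i}\xi_i$, $P_i=E^{\beta_i}\eta_i$. In the variables $z=(\xi,\eta)$ the function $S_E=S/E$ tends to $S_0$ in $C^1$ on the ball $|z|\le R$, and it is non-negative there.

By (\ref{Eq:S}), $k$-periodic orbits correspond to critical points of
\begin{equation}\label{Eq:action}
\mathcal A=\mathcal B-\frac1k\sum_{j\bmod k}H(z_j),\qquad
\mathcal B=\sum_{j\bmod k}\sum_i\mu_i\eta_{j,i}(\xi_{j+1,i}-\xi_{j,i}),
\end{equation}
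with $H=\tau S_E$ and $\mu_i=E^{\alpha_i+\beta_i-\gamma}$. We write $z=(u,y)$, where $u$ contains the pairs with $\mu_i=1$ and $y$ contains those with $\mu_i\to\infty$.

\medskip\noindent{\bf Truncation.}
For $s\in[1,2]$ let $f_s(t)$ be the convolution of $\min\{t,s\}$ with an even mollifier of radius $1/k$. Let $g$ be a smooth convex function which vanishes on $[0,R^2]$ and equals $\frac{3\pi}2t-C_0$ for $t\ge R^2+2$. In (\ref{Eq:action}) we take
\[
H=\tau f_s(S_E)+g(|z|^2),
\]
where $f_s(S_E)$ is understood as $s$ for $|z|\ge R$.

With respect to the norm $\|z\|^2=\frac1k\sum|z_j|^2$, the form $\mathcal B$ has the eigenvalues $\pm\mu_ik\sin(\pi l/k)$. For large $k$ they differ from $\frac{3\pi}2$, so the Palais--Smale condition holds. Let $X^-$ be the sum of the non-positive eigenspaces, and let $e$ be an eigenvector with the eigenvalue $k\sin(\pi/k)\le\pi$. Then $\mathcal A\le0$ on $X^-$ and $\mathcal A\le C_0-\frac\pi2\|z\|^2$ on $\Pi$.

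Since $S_0$ is definite, all weights are at most $\frac12$. So the quadratic part of $S_E$ involves only variables of weight $\frac12$, and no two of them are conjugate. Multiply these variables by a small $\epsilon$ and their conjugates by $1/\epsilon$. This substitution preserves $\mathcal B$ and multiplies the quadratic part of $S_E$ by $\epsilon^2$. Let $X^+$ be the image of the positive space of $\mathcal B$. It is complementary to $X^-$, and the Hessian of $\mathcal A$ at zero is positive on it.

Lemma~\ref{Le:link} now provides critical values $a_k(s)\in(0,C_0]$. They are $\tau$-Lipschitz in $s$, and the corresponding critical points are not constant.

\medskip\noindent{\bf Passage to the limit.}
Suppose that for infinitely many $k$ none of these critical points lies in the region where $H=\tau S_E$. Along a subsequence $a_k$ converges uniformly to a continuous function $a:[1,2]\to[0,C_0]$.

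Fix $s$ and regard the critical points as piecewise linear loops of period one. They satisfy
\[
\mu_ik(\xi_{j+1,i}-\xi_{j,i})=\partial_{\eta_i}H(z_j),\qquad
\mu_ik(\eta_{j-1,i}-\eta_{j,i})=\partial_{\xi_i}H(z_j).
\]
These loops are uniformly bounded. Otherwise, after division by the maximum of $|z|$, we would get a non-zero limit loop with $\dot u=3\pi Ju$, $\dot y=0$ and $\int y\,dt=0$, which is impossible. Here $J$ is the standard symplectic matrix.

So a subsequence converges to a Lipschitz loop with constant $y$. The variables $y$ contribute $O(\max 1/\mu_i)$ to $\mathcal B$, the maximum being taken over their indices. Hence $\mathcal B$ tends to the area $\oint\eta\,d\xi$ of the loop $u$. In the ball $|z|<R$ the limit satisfies $\dot u=\sigma(t)J\nabla_uS_0$ with $0\le\sigma(t)\le\tau$, so $S_0$ is conserved there.

If the loop lies in $\{S_0>s\}$, then $\rho=|z|^2$ is constant and
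\[
a(s)\le\rho g'(\rho)-g(\rho)-\tau s\le C_0-\tau<0,
\]
which is false. A level $S_0<s$ is excluded by our assumption. So the loop lies on the level $S_0=s$, and $\int\sigma\nabla_yS_0\,dt=0$. A change of time makes $\sigma$ constant. Quasi-homogeneous scaling to the level $S_0=1$ now gives
\[
s^{-\gamma}\bigl(a(s)+\tau s\bigr)\in\Sigma ,
\]
where $\Sigma$ is the set of areas of the one-periodic solutions of
\[
\dot u=\sigma J\nabla_uS_0,\quad\dot y=0,\quad S_0=1,\quad
\sigma\int_0^1\nabla_yS_0\,dt=0,\quad0\le\sigma\le2\tau .
\]

The pairs $(z(0),\sigma)$ which define such solutions form a compact semianalytic set. It has finitely many components, each connected by piecewise analytic arcs. Along an arc the variation of the area is
\[
\sigma\int\nabla_uS_0\cdot\delta u\,dt=-\sigma\int\nabla_yS_0\cdot\delta y\,dt=0 .
\]
So $\Sigma$ is finite, and the continuous function $s^{-\gamma}(a(s)+\tau s)$ is constant. However, it is at most $C_0+\tau$ at $s=1$ and at least $2^{1-\gamma}\tau$ at $s=2$. This contradicts the choice of $\tau$.

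Thus for every large $k$ there is a non-constant periodic orbit with $S\le2E$.
\end{proof}

\section{Construction of logarithmic Euler fields\label{Se:euler}}

In this section we prove Theorem~\ref{Thm:euler}. We work in $\R^m$, $m=n+1$, with the graph $\Gamma$ of $V$ and the hyperplane $\Gamma_0=\{x_m=0\}$. All estimates are uniform in a small neighbourhood of the origin. For a number or a vector $\zeta$ we write
\[
\Phi(\zeta)=\zeta\log\frac1{|\zeta|},\qquad\Phi(0)=0 .
\]
Note that $D\Phi(\zeta)=\log(1/|\zeta|)\,I+O(1)$.

\subsection{A Lipschitz stratification}

By the theorem of Mostowski and Parusi\'nski \cite{Mos,Par}, the closed unit ball has a filtration $Z_m\supset\dots\supset Z_0\ni0$ by compact subanalytic sets with the following properties.
\begin{itemize}
\item The set $S_j=Z_{j+1}\setminus Z_j$ is empty or is an analytic manifold of dimension $j+1$, and $Z_0$ is finite. The components of these sets are called strata.
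\item Inside the ball, $\Gamma$ and $\Gamma_0$ are unions of strata.
\item There is a constant $C$ such that the following holds for every compact set $K$ with $Z_j\subset K\subset Z_{j+1}$. A $\Lambda$-Lipschitz vector field on $K$ which is tangent to the strata extends to a $C\Lambda$-Lipschitz field on $Z_{j+1}$ tangent to the strata.
\end{itemize}
The usual statement also involves a bound for the field itself. It is automatic here, since tangent fields vanish at the origin.

Let $d_j(x)=\operatorname{dist}(x,Z_j)$. Let $\mathcal Y_j$ be the space of Lipschitz fields on $\R^m$ which are tangent to the strata of $Z_j$. We measure a vector $v$ at a point $x$ by
\[
\|v\|_{j,x}=\inf\{\operatorname{Lip}Y:\ Y\in\mathcal Y_j,\ Y(x)=v\}.
\]
Using a bump function centred at $x$ we see that, for $x\notin Z_j$ and any $x'$,
\begin{equation}\label{Eq:norm}
\|v\|_{j,x}\le\frac{|v|}{d_j(x)},\qquad
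\|v\|_{j,x}\le\Bigl(1+\frac{|x-x'|}{d_j(x)}\Bigr)\|v\|_{j,x'} .
\end{equation}
For $y\in S_j$ let $P_y$ be the orthogonal projection onto $T_yS_j$.

\begin{lemma}\label{Le:strat}
For $y,y'\in S_j$, $x\notin Z_{j+1}$ and any vector $v$,
\begin{gather}
|v-P_yv|\le Cd_j(y)\|v\|_{j,y},\qquad\|P_yv\|_{j+1,y}\le C\|v\|_{j,y},\label{Eq:proj}\\
|(P_y-P_{y'})v|\le C|y-y'|\,\|v\|_{j,y},\label{Eq:angle}\\
\|v\|_{j+1,x}\le C\,\|v\|_{j,x}\,d_j(x)/d_{j+1}(x).\label{Eq:next}
\end{gather}
\end{lemma}

\begin{proof}
Let $u\in T_yS_j$. We extend the field which equals $0$ on $Z_j$ and $u$ at $y$, first to $Z_{j+1}$ and then to $\R^m$ by Kirszbraun's theorem. This gives $\|u\|_{j+1,y}\le C|u|/d_j(y)$. The extension is tangent at $y'$, and the two tangent spaces have equal dimensions. So $\|P_y-P_{y'}\|\le C|y-y'|/d_j(y)$.

In the same way, for a $\Lambda$-Lipschitz field $Y\in\mathcal Y_j$ there is a $C\Lambda$-Lipschitz field $Y'\in\mathcal Y_{j+1}$ equal to $Y$ on $Z_j$. Then $|Y-Y'|\le C\Lambda d_j$. All the inequalities follow by writing $Y=Y'+(Y-Y')$ and using the two estimates above together with (\ref{Eq:norm}).
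\end{proof}

In particular, for $u\in T_yS_j$,
\begin{equation}\label{Eq:DP}
|(D_uP)v|\le C|u|\,\|v\|_{j,y}\le C|u||v|/d_j(y).
\end{equation}
If $v$ is also tangent, then $(D_uP)v=(D_vP)u$ is the second fundamental form.

Fix a small $c_1>0$. For $x\notin Z_j$ let
\[
N_j(x)=\{\,y\in S_j:\ x-y\perp T_yS_j,\ |x-y|<c_1d_j(x)\,\}.
\]
By (\ref{Eq:DP}) these points are non-degenerate critical points of the squared distance to $x$. So they are isolated and locally depend smoothly on $x$. Their number is uniformly bounded, since the family $N_j(x)$ is subanalytic.

\subsection{Euler vectors}

First we solve the problem at each point separately, with no regularity in $x$.

\begin{lemma}\label{Le:xi}
To each $x$ near the origin one can assign a vector $\xi(x)$ such that
\[
\xi(x)=\Phi(x)+O(|x|),\qquad\xi_m(x)=\Phi(x_m)+O(|x_m|),
\]
and for every $j<n$ and $y\in N_j(x)$ there is $\eta\in T_yS_j$ with
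\begin{equation}\label{Eq:eta}
\xi(x)-\eta=\Phi(x-y)+O(|x-y|),\qquad D_\eta P=O(1).
\end{equation}
\end{lemma}

\begin{proof}
We use Hironaka's rectilinearisation \cite{Hir,BM} in the following form. A bounded subanalytic set is a finite union of images of cubes $(0,1)^l$, $l\ge0$, under maps which are analytic near the closed cube. Each component of each map is either zero or a monomial multiplied by a function which does not vanish on the closed cube.

We order each set $N_j(x)$ lexicographically and split a neighbourhood of the origin into finitely many subanalytic pieces on which their cardinalities are constant. Over each piece we rectilinearise the set of tuples formed by $x$, all the differences $x-y$ and all the matrices $P_y$.

On a cube with coordinates $t_i$ let $\Xi=\sum t_i\log(1/t_i)\,\partial_{t_i}$. Every coordinate $f$ of the tuple satisfies $\Xi f=\Phi(f)+O(|f|)$. The same relation holds for vectors made of such coordinates, since $|f|\log(|\zeta|/|f|)\le|\zeta|$ for a component $f$ of $\zeta$. For each $x$ we choose one point of one cube over $x$ and set $\xi=\Xi x$, $\eta=\Xi y$. The constants are uniform because there are finitely many cubes.
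\end{proof}

\subsection{Induction over the skeleta}

\begin{proposition}\label{Pro:W}
For $0\le j<n$ there is a continuous field $W_j$ with $W_j(0)=0$ which is smooth outside $Z_j$. For $x\notin Z_j$ this field and the matrix $M_j=\log(1/d_j)\,I-DW_j$ satisfy
\begin{enumerate}
\item[(a)] $\|W_j(x)-\xi(x)\|_{j,x}\le C$;
\item[(b)] $\|M_j(x)v\|_{j,x}\le C|v|/d_j(x)$ for all $v$;
\item[(c)] $M_j=M_j^++O(1)$, where $M_j^+$ is symmetric and $0\le M_j^+\le(\log(1/d_j)+C)I$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j=0$ we take $W_0=\Phi$. Suppose that $W_j$ has been constructed. For each $y\in N_j(x)$ we define a candidate for the value $W_{j+1}(x)$, and then we average the candidates. A similar averaging is used in Whitney's interpolation \cite{Whi}.

\medskip\noindent{\bf Candidates.}
Let $\delta=d_j(x)$, $e=W_j(x)-\xi(x)$, $\zeta=x-y$ and $t=|\zeta|$. On the segment $[y,x]$ we have $d_j\asymp\delta$. Let $z$ be a point of this segment. By (c), then by the normality of $\zeta$, (\ref{Eq:proj}), (\ref{Eq:norm}) and (b),
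\[
\langle M_j(z)\zeta,v\rangle=\langle\zeta,M_j(z)v\rangle+O(t|v|)=O(t|v|).
\]
Therefore $W_j(x)-W_j(y)=\log(1/\delta)\zeta+O(t)$, and (\ref{Eq:eta}) gives
\begin{equation}\label{Eq:Wy}
W_j(y)=\eta+e+\log(\delta/t)\,\zeta+O(t).
\end{equation}
We set $c_y=P_yW_j(y)+\Phi(\zeta)$. Since $P_y\zeta=0$,
\begin{equation}\label{Eq:cy}
c_y=\xi(x)+P_ye+O(t).
\end{equation}

Next we note that $(D_uP)W_j(y)=O(|u|)$ for $u\in T_yS_j$. Indeed, in (\ref{Eq:Wy}) the term $\eta$ contributes $(D_\eta P)u$. The other terms are controlled by (\ref{Eq:DP}), as $\|e\|_{j,y}\le C$ and $t\log(\delta/t)\le\delta$. So along $S_j$
\begin{equation}\label{Eq:DPW}
D_u(PW_j)=\log(1/\delta)\,u-P_yM_j(y)u+O(|u|).
\end{equation}
Equations (\ref{Eq:Wy})--(\ref{Eq:DPW}) also hold for $y=x\in S_j$ and for $j=n-1$.

Now we regard $y$ as a function of $x$. Differentiating $P_y(x-y)=0$ we get $Dy=P_y+A\,Dy$. Here $A=P_yAP_y$ is the symmetric operator with $\langle Au,v\rangle=\langle\zeta,(D_uP)v\rangle$ for tangent $u,v$. By (\ref{Eq:DP}) and (\ref{Eq:proj}),
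\[
|Av|\le Ct\|v\|_{j,y}.
\]
So $Dy=P_y+O(t/\delta)$, and $AM_j(y)=O(1)$ by (b). Then $M_j(y)A=O(1)$ by (c). Together with (\ref{Eq:DPW}) this yields
\begin{equation}\label{Eq:Dc}
Dc_y=\log(1/t)\,I-\log(\delta/t)\,P_y-P_yM_j(y)P_y+O(1).
\end{equation}

\medskip\noindent{\bf Averaging.}
Let $x\notin Z_{j+1}$ and $d=d_{j+1}(x)$. We write $t_y=|x-y|$ and add one more candidate $c_0=W_j(x)$, with $t_0=\delta$.

Take a smooth regularised distance $\tilde\delta\asymp\delta$ with a bounded gradient. Take a smooth cut-off $\chi$ with $0\le\chi\le1$ which equals $1$ near zero and satisfies $\chi(t/\tilde\delta)=0$ for $t\ge c_1\delta/2$. Define
\[
\omega_0=\tilde\delta^{-2},\qquad\omega_y=\chi(t_y/\tilde\delta)\,t_y^{-2},\qquad
\rho_a=\frac{\omega_a}{\sum\omega},\qquad W_{j+1}=\sum_a\rho_ac_a ,
\]
where $a$ runs over $N_j(x)\cup\{0\}$. The field $W_{j+1}$ is smooth outside $Z_{j+1}$.

All $t_a\ge d$. If $d/\delta$ is small, a nearest point of $Z_{j+1}$ belongs to $N_j(x)$, and we denote it by $*$. Otherwise we set $*=0$. In both cases $t_*\asymp d$ and $\sum\omega\asymp d^{-2}$. Consequently
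\begin{equation}\label{Eq:rho}
\rho_a\le C(d/t_a)^2,\qquad|\nabla\rho_a|\le Cd/t_a^2 .
\end{equation}
By (\ref{Eq:cy}), (a), (\ref{Eq:proj}) and (\ref{Eq:angle}) we have $c_a-c_*=O(t_a)$. Therefore
\begin{equation}\label{Eq:avg}
W_{j+1}=c_*+O(d),\qquad DW_{j+1}=\sum_a\rho_aDc_a+O(1).
\end{equation}
The first equality, together with $c_y-c_0=O(\delta)$, shows that $W_{j+1}$ extends continuously by $PW_j$ on $S_j$ and by $W_j$ on $Z_j$.

\medskip\noindent{\bf Verification of (a)--(c).}
Up to $O(d)$, the vector $W_{j+1}-\xi$ equals $P_*e$ if $*\ne0$ and $e$ if $*=0$. So (a) follows from (\ref{Eq:proj}) and (\ref{Eq:norm}) in the first case, and from (\ref{Eq:next}) in the second.

Since $\rho_a\log(t_a/d)=O(1)$, equations (\ref{Eq:Dc}) and (\ref{Eq:avg}) give
\[
M_{j+1}=\rho_0M_j(x)+\sum_y\rho_y\bigl(\log(\delta/t_y)P_y+P_yM_j(y)P_y\bigr)+O(1).
\]
This implies (c).

To check (b), apply the terms of this sum to a unit vector. The result for the bracket has $\|\cdot\|_{j+1,y}$-norm at most $C(\log(\delta/t_y)+1)/\delta\le C/t_y$, by (\ref{Eq:proj}) and the inductive hypothesis. By (\ref{Eq:norm}) its $\|\cdot\|_{j+1,x}$-norm is at most $C/d$. The first term is bounded in the same way by (\ref{Eq:next}), and the remainder by (\ref{Eq:norm}).
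\end{proof}

\subsection{Restriction to the graph}

\begin{proof}[Proof of Theorem~\ref{Thm:euler}]
The set $\Gamma\setminus Z_{n-1}$ is open in $S_{n-1}$. Let $\hat W=PW_{n-1}$ on this set and $\hat W=W_{n-1}$ on $\Gamma\cap Z_{n-1}$. By (\ref{Eq:Wy}) with $y=x$, the vector $\xi(x)$ is tangent to $\Gamma$ and $\hat W=\xi+Pe$, where $e=W_{n-1}-\xi$. Property (a) and (\ref{Eq:proj}) show that $\hat W-W_{n-1}=O(d_{n-1})$, so $\hat W$ is continuous. They also show that $\|Pe\|_{n,x}\le C$.

Fields in $\mathcal Y_n$ are tangent to $\Gamma_0$. So their last component at $x$ is at most $|x_m|$ times their Lipschitz constant. Hence the last component of $\hat W$ equals $\Phi(x_m)+O(|x_m|)$.

Let $Z$ be the projection of $Z_{n-1}$ to $\R^n$, and let $W(q)$ be the projection of $\hat W(q,V(q))$. Outside $Z$ the field $\hat W$ is tangent to the graph, so its last component is $W\cdot\nabla V$. This proves (\ref{Eq:euler}) outside $Z$, and then everywhere by continuity.

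For $U=(u,u\cdot\nabla V)$, equation (\ref{Eq:DPW}) and property (c) give
\[
|D_U\hat W|\le C|U|\log\frac1{d_{n-1}},\qquad
\langle D_U\hat W,U\rangle\le|U|^2\Bigl(\log\frac1{d_{n-1}}+C\Bigr).
\]
Finally, $\nabla V=o(1)$ and $d_{n-1}(q,V(q))\ge\operatorname{dist}(q,Z)$. Dropping the last components of $U$ and $\hat W$, we obtain (\ref{Eq:DW}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSWX} S.~Bai, E.~Shelukhin, N.~Wilkins, G.~Xu, Quantum Steenrod powers and Hamiltonian maps, arXiv:2607.25960.

\bibitem{BM} E.~Bierstone, P.~Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{BL} G.~D.~Birkhoff, D.~C.~Lewis, On the periodic motions near a given periodic motion of a dynamical system, Ann. Mat. Pura Appl. 12 (1934), 117--133.

\bibitem{FS} P.~Felmer, E.~A.~B.~Silva, Subharmonics near an equilibrium for some second-order Hamiltonian systems, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993).

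\bibitem{Gin} V.~L.~Ginzburg, The Conley conjecture, Ann. of Math. 172 (2010), 1127--1180.

\bibitem{GG} V.~L.~Ginzburg, B.~Z.~G\"urel, The Conley conjecture and beyond, Arnold Math. J. 1 (2015), 299--337.

\bibitem{Hin} N.~Hingston, Subharmonic solutions of Hamiltonian equations on tori, Ann. of Math. 170 (2009), 529--560.

\bibitem{Hir} H.~Hironaka, Introduction to real-analytic sets and real-analytic maps, Istituto Matematico ``L.~Tonelli'', Pisa, 1973.

\bibitem{HZ} H.~Hofer, E.~Zehnder, Symplectic invariants and Hamiltonian dynamics, Birkh\"auser, 1994.

\bibitem{Long} Y.~Long, Multiple periodic points of the Poincar\'e map of Lagrangian systems on tori, Math. Z. 233 (2000), 443--470.

\bibitem{Maz} M.~Mazzucchelli, The Lagrangian Conley conjecture, Comment. Math. Helv. 86 (2011), 189--246.

\bibitem{Mos} T.~Mostowski, Lipschitz equisingularity, Dissertationes Math. 243 (1985).

\bibitem{Pal} V.~P.~Palamodov, Stability of motion and algebraic geometry, Amer. Math. Soc. Transl. Ser. 2, 168 (1995), 5--20.

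\bibitem{Par} A.~Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 661--696.

\bibitem{Rab80} P.~H.~Rabinowitz, On subharmonic solutions of Hamiltonian systems, Comm. Pure Appl. Math. 33 (1980), 609--633.

\bibitem{Rab86} P.~H.~Rabinowitz, Minimax methods in critical point theory with applications to differential equations, CBMS Regional Conference Series 65, AMS, 1986.

\bibitem{Tak} F.~Takens, Forced oscillations and bifurcations, Comm. Math. Inst. Rijksuniv. Utrecht 3 (1974), 1--59.

\bibitem{Whi} H.~Whitney, Local properties of analytic varieties, in: Differential and Combinatorial Topology, Princeton Univ. Press, 1965, 205--244.

\bibitem{Yan} J.~Yan, Existence of periodic points near an isolated fixed point with Lefschetz index one and zero rotation for area preserving surface homeomorphisms, Ergodic Theory Dynam. Systems 36 (2016).

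\bibitem{YC} Y.~Yomdin, G.~Comte, Tame geometry with application in smooth analysis, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{Yuan} X.~Yuan, Zero-energy asymptotic motions and Arnold's instability problem, arXiv:2611.19880.

\end{thebibliography}

\end{document}
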